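# Filtering Random Matrices at the Edge: Exact Statistics of Open Channels under Nearly Complete Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the joint distribution of the extremal eigenvalues of the filtered scattering matrix of a reciprocal disordered medium with $N\to\infty$ channels, of which $k$ are not controlled. The distribution is universal, and it is that of the arrival times of boxes in the shifted Plancherel growth process. This gives a $k\times k$ determinant for the law of the best transmission or absorption, and a closed form for the eigenvalue density near the edge. For one lost channel, the mean distance from perfect transmission is sixteen times the value given by filtered random matrix theory. The edge predicted by that theory is shown to be correct when $1\ll k\ll N$.

---

The most useful states of a strongly scattering medium lie at the edge of a spectrum. A diffusive sample has open eigenchannels, whose transmission is close to one even when the average transmission is small [1,2]. A weakly absorbing sample has eigenchannels that are almost entirely absorbed [3]. Exciting either kind requires control of nearly every channel, and it is natural to ask what each missing channel costs.

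Goetschy and Stone [4] introduced the filtered random matrix (FRM) ensemble to describe such incomplete channel control. Using free probability, they found the mean eigenvalue density for $N\to\infty$ with fixed fractions $m_1,m_2$ of controlled input and output channels. The theory has since been applied to finite illumination areas [5] and to cavities [6], and radiant field theory now treats incomplete control microscopically [7]. These are theories of the macroscopic density. In them the peak of open channels disappears abruptly as soon as $m_1$ or $m_2$ drops below one. They do not resolve this transition or give the distribution of the best channel. The change from linear to quadratic level repulsion that accompanies it was reported in [4] on numerical grounds.

Exact results exist for related problems. Truncations preserve determinantal structure when time-reversal symmetry is broken [8], and the hard edges of the classical ensembles are tied to increasing subsequences of permutations [9]. Pfaffian ensembles interpolating between orthogonal and unitary statistics appear in [10,11], and the largest eigenvalue is analyzed in [11]. To our knowledge, the open-channel edge of a filtered reciprocal medium has not been solved. We solve it here, for all extremal eigenvalues jointly.

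We consider two settings. In transmission, $t=U\sqrt T\,V$ and we set $R_n=1-T_n$. Removing $k_1$ columns and $k_2$ rows gives $\tilde t$, and $\tilde R_1\le\tilde R_2\le\dots$ are the eigenvalues of $1-\tilde t^\dagger\tilde t$. In reflection from an absorbing medium, $r=V^{\mathsf T}\sqrt R\,V$. We remove $k_1$ columns, collect all outputs ($k_2=0$), and let $\tilde R_j$ be the eigenvalues of $\tilde r^\dagger\tilde r$. The unitary matrices $U,V$ are Haar distributed and independent of each other and of the $R_n$. This is the usual isotropy assumption [2]. We write $k=k_1+k_2$.

The spectrum needs only two properties. Let $R_n=\varphi(z_n)$, where $\varphi$ is a fixed increasing function with $\varphi(z)/z\to1$ as $z\to0$.

**(A)** On $0<z_1<\dots<z_N$ the joint density is proportional to $\Delta(z)e^{W(z)}$, where $\Delta(z)=\prod_{i<j}(z_j-z_i)$ and $|\partial W/\partial z_n|\le CN$. The function $W$ may contain many-body terms.

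**(B)** The empirical distribution of the $z_n$ converges weakly, in probability, to a fixed law $\nu$ with $\nu([0,z])\sim\rho\sqrt z$ as $z\to0$, where $0<\rho<\infty$.

Both properties are proved in the Supplementary Material for the diffusive wire and the absorbing waveguide. The scaled eigenvalues are
$$
\xi_j=\frac{\pi^2G_*^2}{8}\,\tilde R_j,\qquad G_*=\rho N. \tag{1}
$$

Their limit is described by strict partitions $\lambda=(\lambda_1>\lambda_2>\dots)$, with $\#\lambda$ parts and sum $|\lambda|$. The Poissonized shifted Plancherel measure [12,13] is
$$
\Pi_\xi(\lambda)=e^{-\xi}\frac{(2\xi)^{|\lambda|}}{2^{\#\lambda}}f_\lambda^2,\qquad
f_\lambda=\prod_i\frac1{\lambda_i!}\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}. \tag{2}
$$
Draw $\lambda$ as a diagram whose $j$th row has $\lambda_j$ boxes and is indented by $j-1$. In the associated growth process, the diagram at time $\xi$ has law $\Pi_\xi$. Given the diagram, the arrival times of its boxes are uniform among all assignments in $[0,\xi]$ that increase along rows and columns. Let $\Xi_{j,k}$ be the time at which row $j$ receives its $(k+1)$th box.

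Our main result is that, under (A) and (B), the following hold as $N\to\infty$.

**(i)** For fixed $k_1,k_2$,
$$
(\xi_1,\xi_2,\dots)\longrightarrow(\Xi_{1,k},\Xi_{2,k},\dots) \tag{3}
$$
in finite-dimensional distributions. The convergence is also joint in $k$ when channels are removed one after another, in any fixed order. The mean number of $\xi_j$ in any bounded interval converges as well.

**(ii)** If $k\to\infty$ and $k/N\to0$, then $8\xi_1/k^2\to1$ in probability.

The limit is the same for lost inputs and lost outputs, and the medium enters only through $G_*$. The case $k=0$ is the familiar hard edge of the orthogonal ensembles. The new content is the law for $k\ge1$.

Equation (3) gives the distribution of the best channel in closed form:
$$
\mathrm{Prob}(\xi_1>\xi)\to E_k(\xi)=e^{-\xi}\det\left[\delta_{ij}+\frac{(2\xi)^i}{(i+j)\,i!\,(i-1)!}\right]_{i,j=1}^k. \tag{4}
$$
For example, $E_0=e^{-\xi}$, $E_1=e^{-\xi}(1+\xi)$ and $E_2=e^{-\xi}(1+\xi+\xi^2/2+\xi^3/18)$.

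It also gives the eigenvalue density. In the variable $q=\pi G_*\tilde R^{1/2}$, the limiting mean number of eigenvalues per unit $q$ is
$$
n_k(q)=\frac q2\left[J_k(q)^2-J_{k-1}(q)J_{k+1}(q)\right]-\frac12J_k(q)J_{k+1}(q), \tag{5}
$$
where the $J_k$ are Bessel functions. In the same variable, the FRM equation gives $\pi^{-1}\sqrt{1-k^2/q^2}$ for $q>k$, and zero below. This is the large-$k$ form of Eq. (5). At finite $k$ there is no gap, since $1-E_k(\xi)\simeq2^k\xi^{k+1}/[(k+1)!]^2$ for small $\xi$. The mean of the limit law also lies well above the FRM edge:

| $k$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\langle\Xi_{1,k}\rangle$ | $1$ | $2$ | $10/3$ | $224/45$ |
| FRM edge $k^2/8$ | $0$ | $1/8$ | $1/2$ | $9/8$ |

The two approach each other slowly. As $k\to\infty$, the variable $(k-\sqrt{8\Xi_{1,k}})/(k/2)^{1/3}$ tends to the Tracy–Widom law of the unitary class. The relative correction to the FRM edge therefore decays only as $k^{-2/3}$.

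We first apply these results to a diffusive wire of length $L$ and mean free path $\ell$. It is described by the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation with time-reversal symmetry [2], at fixed $s=L/\ell$. We find $G_*=2\kappa N/\pi$, where $\kappa\tan(\kappa s)=1$ and $0<\kappa s<\pi/2$. For $s\gg1$, $G_*$ equals the conductance $G=N/(1+s)$ up to a relative error $O(s^{-3})$. The maximal transmission obeys, in distribution,
$$
1-T^{\max}\simeq\frac{8\,\Xi_{1,k}}{\pi^2G_*^2}. \tag{6}
$$
Losing a single channel doubles the mean of this law.

For a long absorbing waveguide with absorption length $\ell_a$ and fixed $a=\ell/\ell_a$ [14], we find $\rho=4\sqrt a/\pi$. Hence
$$
R^{\min}\simeq\frac{\Xi_{1,k}}{2aN^2}. \tag{7}
$$
This formula joins the complete-control value $1/(2aN^2)$ [3] to the FRM value $(1-m_1)^2/16a$ [4]. Statement (ii) proves the latter for $1\ll k\ll N$. Reference [4] placed its onset at $k>2\sqrt2$, but at $k=3$ the exact mean is still $4.4$ times larger.

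The origin of Eq. (3) is a cancellation. Time-reversal symmetry supplies one factor $\Delta$ in the joint density, while the complex eigenvectors make the filtered spectra uniform over a region of volume proportional to $\Delta$. The two factors cancel, so the successive spectra fill a shifted diagram uniformly.

The same cancellation settles the question of level repulsion at finite $N$. For the absorbing waveguide with one lost channel, the joint density is exactly
$$
P(\{\tilde R_j\})\propto\Delta(\tilde R)\prod_{j=0}^{N-1}\int_{\tilde R_j}^{\tilde R_{j+1}}\frac{e^{-2a(N+1)R/(1-R)}}{(1-R)^{N+1}}\,dR, \tag{8}
$$
with $\tilde R_0=0$ and $\tilde R_N=1$. Each spacing enters through both factors, so one lost channel already makes the repulsion quadratic. The additional interaction couples only neighboring eigenvalues.

In summary, the abrupt loss of open channels in FRM theory is resolved by a universal and exactly solvable crossover, indexed by the number of lost channels. Our results assume isotropy and take $N\to\infty$ at fixed $L/\ell$ or $a$. We prove no convergence rate, and we do not treat wires so long that $G^2\lesssim N$. At fixed control fractions below one, the macroscopic density remains that of [4].

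---

# Supplementary Material

We write $X=O_P(b)$ if $X/b$ is bounded in probability, uniformly in $N$ and $k$. The componentwise minimum and maximum of two vectors are $u\wedge v$ and $u\vee v$.

We use the Holley–Preston inequality [15] twice. It states that if two probability densities on a finite product of totally ordered spaces satisfy
$$
p^-(u\wedge v)\,p^+(u\vee v)\ge p^-(u)\,p^+(v)\quad\text{for all }u,v, \tag{S1}
$$
then every bounded increasing function has a mean under $p^+$ at least as large as under $p^-$. A density satisfying (S1) with $p^-=p^+$ is called log-supermodular. It follows that reweighting such a density by an increasing function raises the means of increasing functions, and reweighting it by a decreasing function lowers them.

## I. Filtered eigenvalues as a shifted tableau

Conjugate $\mathrm{diag}(y_1,\dots,y_N)$, with $y_1<\dots<y_N$, by a Haar unitary matrix. Let $y_{j,k}$ be the $j$th smallest eigenvalue of its corner of size $N-k$. Baryshnikov's theorem [16] states that, given $y$, this array is uniformly distributed on the set
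$$
y_{j,0}=y_j,\qquad y_{j,k}\le y_{j,k+1}\le y_{j+1,k}, \tag{S2}
$$
whose volume is $\Delta(y)/\prod_{n<N}n!$.

If $y$ has density $\Delta(y)\omega(y)$, the whole array therefore has density proportional to $\omega(y)$. Integrating out the levels $k\ge2$ gives $\Delta(y_{\cdot,1})$. When $\omega$ is a product of one-body weights, integrating out level $0$ then gives Eq. (8), with the weight of Ref. [14].

Our reference model is the spectrum $z^0$ with density proportional to $\Delta(z^0)$ on $[0,1]^N$. Place $z^0_{j,k}$ in row $j$ and column $j+k$ of the shifted staircase $S=(N,N-1,\dots,1)$, which has $D=N(N+1)/2$ boxes. Conditions (S2) say that the entries increase along rows and columns, so the array is a uniform increasing filling of $S$ by numbers in $[0,1]$. This link between the Selberg integral and shifted staircases is known [17]. The ratio of tableau numbers computed below appears in another form in [18].

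The entries not exceeding $\tau$ form a strict partition $\lambda$, and
$$
z^0_{j,k}\le\tau\iff\lambda_j\ge k+1.
$$
By Schur's formula, $\lambda$ has $|\lambda|!f_\lambda$ standard fillings [12]. Its increasing fillings in $[0,\tau]$ thus have volume $\tau^{|\lambda|}f_\lambda$.

Reflect the remaining boxes in the antidiagonal. They form a shifted diagram whose $k$th diagonal has $N-k-\#\{i:\lambda_i>k\}$ boxes. This is the diagram $\lambda^c$ whose parts are $\{1,\dots,N\}\setminus\{\lambda_i\}$. Hence
$$
P_N(\lambda)=\tau^{|\lambda|}(1-\tau)^{D-|\lambda|}\,\frac{f_\lambda f_{\lambda^c}}{f_S}.
$$
For an integer $1\le x\le N$,
$$
x!\prod_{1\le y\le N,\ y\ne x}\frac{x+y}{|x-y|}=\frac{(N+x)!}{2\,x!\,(N-x)!}.
$$
Multiplying over the parts of $\lambda$, and correcting for pairs of parts counted twice, gives
$$
\frac{f_{\lambda^c}}{f_S}=2^{-\#\lambda}f_\lambda\prod_i\frac{(N+\lambda_i)!}{(N-\lambda_i)!}.
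$$
With $\theta=D\tau/(1-\tau)$, we obtain the exact formula
$$
P_N(\lambda)=(1-\tau)^De^{\theta}\,\Pi_\theta(\lambda)\prod_i\prod_{c=0}^{\lambda_i-1}\left[1-\frac{c(c+1)}{2D}\right]. \tag{S3}
$$

Set $\tau=\xi/D$. Then $P_N\to\Pi_\xi$ pointwise, hence in total variation, since both are probability laws. Given $\lambda$, the entries below $\tau$ are uniform. Since $\xi$ is arbitrary, the array $Dz^0_{j,k}$ converges in finite-dimensional distributions to $\Xi_{j,k}$. This also shows that the growth process is consistently defined.

**Growing $k$.** Pad partitions with zeros. Those with $\lambda_1$ below a given bound are closed under $\wedge$ and $\vee$, and $\Pi_\theta$ is log-supermodular on them. Indeed, its one-body factors are unaffected by these operations, and
$$
\partial_x\partial_y\ln\frac{x-y}{x+y}=\frac1{(x-y)^2}+\frac1{(x+y)^2}>0\qquad(x>y\ge0).
$$
Björner [19] used the analogous property of ordinary partitions.

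The product in (S3) decreases with $\lambda$. On $\lambda_1\le2k<N$, it becomes increasing after division by $(1-4k^2/N^2)^{|\lambda|}$. Also, conditioning on $\lambda_1\le2k$ can only raise the probability that $\lambda_1\le k$. Writing $E_k(\theta)=\Pi_\theta(\lambda_1\le k)$, we conclude that
$$
E_k(\theta)\le\mathrm{Prob}(z^0_{1,k}>\tau)\le\frac{E_k(\theta')}{E_{2k}(\theta')},\qquad\theta'=\theta\left(1-\frac{4k^2}{N^2}\right). \tag{S4}
$$
The left inequality holds for every $k<N$.

Matsumoto [12] proved that under $\Pi_\theta$, as $\theta\to\infty$,
$$
\frac{\lambda_1-\sqrt{8\theta}}{(2\theta)^{1/6}}\longrightarrow\text{Tracy–Widom (unitary class)}. \tag{S5}
$$
Taking $\theta=(1\pm\epsilon)k^2/8$ in (S4) shows that $8Dz^0_{1,k}/k^2\to1$ in probability when $k\to\infty$ and $k/N\to0$.

We also need the bound
$$
z^0_n=O_P(n^2/N^2),\quad\text{uniformly in }n. \tag{S6}
$$
Let $\theta\le D$ be large. The size $|\lambda|$ is binomial with mean $D\tau\ge\theta/2$, so $|\lambda|\ge\theta/4$ with high probability. By (S4) and (S5), $\lambda_1\le2\sqrt{8\theta}$ with high probability. Then $\#\lambda\ge|\lambda|/\lambda_1\ge\sqrt\theta/23$. Since $\#\lambda\ge n$ implies $z^0_n\le\theta/D$, choosing $\theta$ to be a large multiple of $n^2$ proves (S6). If this choice exceeds $D$, the bound is trivial.

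## II. Filtering the edge of a general spectrum

We now transfer these results to any spectrum obeying (A) and (B).

**Filtering as a constraint.** Let $\Gamma$ be an $N\times k$ matrix of independent standard complex Gaussians. Its successive columns span Haar-distributed nested subspaces. In reflection, the $\tilde R_j$ are therefore distributed as the eigenvalues of the quadratic form
$$
\mathcal E(\psi)=\sum_ny_n|\psi_n|^2
$$
restricted to $\Gamma^\dagger\psi=0$, with $y_n=R_n$.

In transmission, consider the Hermitian matrix
$$
2-2\begin{pmatrix}0&t\\t^\dagger&0\end{pmatrix}.
$$
Its eigenvalues are $2(1\mp\sqrt{T_n})$, with eigenvectors $(Ue_n,\pm V^\dagger e_n)/\sqrt2$. Filtering compresses this matrix. In eigenvector coordinates $(\psi^+,\psi^-)$, the lost inputs impose $\Gamma_1^\dagger(\psi^+-\psi^-)=0$ and the lost outputs impose $\Gamma_2^\dagger(\psi^++\psi^-)=0$. Here $\Gamma=(\Gamma_1,\Gamma_2)$ has $k_1+k_2$ columns. We again obtain the form $\mathcal E$, now with $2N$ eigenvalues $y_n$, and its $j$th constrained eigenvalue is $2(1-\sqrt{1-\tilde R_j})$.

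In both settings the constraint reads $\hat\Gamma^\dagger\psi=0$. The first $N$ rows of $\hat\Gamma$ form $\Gamma$, and $\|\hat\Gamma\|\le\sqrt2\|\Gamma\|=O_P(\sqrt N)$. Denote the constrained eigenvalues by $y_{j,k}$. The ratios $y_n/z_n$ and $y_{j,k}/\tilde R_j$ tend to one as these quantities tend to zero.

We multiply all $y$ and $z$ by $(\pi\rho/2)^2$, which sets $\rho=2/\pi$. This is the value for $z^0$, whose limiting distribution function is $(2/\pi)\arcsin\sqrt z$ [20]. It remains to prove (i) and (ii) for $N^2y_{j,k}/2$.

**Truncation.** Fix a small $\eta>0$ and let $K=\lfloor\eta N\rfloor$. Let $y^K_{j,k}$ be the constrained eigenvalues when we also impose $\psi_n=0$ for $n>K$. By the min-max principle, they are increasing and homogeneous of degree one in $(y_1,\dots,y_K)$.

For $k\ge1$, let $\Gamma_0$ consist of the first $2k$ rows of $\Gamma$, with smallest singular value $\sigma_0$. Set
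$$
\Lambda=\|\hat\Gamma\|/\sigma_0,\qquad\alpha=(1+\Lambda)\sqrt{y_{j+2k}/y_K}.
$$
We claim that, if $\alpha<1$,
$$
y_{j,k}\le y^K_{j,k}\le\left(\frac{1+\alpha}{1-\alpha}\right)^2y_{j,k}. \tag{S7}
$$
The left inequality is min-max. For the right one, take a unit vector $\psi$ in the span of the first $j$ constrained eigenvectors. Interlacing gives $\mathcal E(\psi)\le y_{j,k}\le y_{j+k}$. Split $\psi=\psi_<+\psi_>$ at the index $K$, so that $y_K\|\psi_>\|^2\le\mathcal E(\psi)$. Define
$$
\chi=\Gamma_0(\Gamma_0^\dagger\Gamma_0)^{-1}\hat\Gamma^\dagger\psi_>,
$$
supported on the first $2k$ coordinates. Then $\psi'=\psi_<+\chi$ satisfies the truncated constraint, and $\|\chi\|\le\Lambda\|\psi_>\|$. The triangle inequality gives
$$
\sqrt{\mathcal E(\psi')}\le(1+\alpha)\sqrt{\mathcal E(\psi)},\qquad\|\psi'\|\ge1-\alpha.
$$
The map $\psi\mapsto\psi'$ is linear and injective, so min-max proves (S7).

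The variable $\sigma_0/\sqrt k$ is positive almost surely and tends to $\sqrt2-1$ in probability as $k\to\infty$. Hence $\Lambda=O_P(\sqrt{N/k})$.

**Comparison.** Fix $0<\epsilon<1$, and let $(z^-,z^+)$ be either $(z,(1+\epsilon)z^0)$ or $(z^0,(1+\epsilon)z)$. We claim that, for all sufficiently small $\eta$,
$$
\langle\Psi(z^-)\rangle\le\langle\Psi(z^+)\rangle+o(1), \tag{S8}
$$
uniformly over increasing functions $\Psi$ of the first $K$ coordinates with values in $[0,1]$. The proof conditions on the outer eigenvalues, a device we borrow from [21], and then uses (S1).

Let $n=\lfloor\eta'N\rfloor$ with $0<\eta'<\eta/4$. By (B), the $j$th point of either undilated spectrum is close to $(\pi j/2N)^2$ for $n<j\le K$. More precisely, choose $\eta$ small enough. Then for every such fixed $\eta'$, with probability tending to one,
$$
z^+_j\ge(1+\epsilon/2)z^-_j,\qquad2(j/N)^2\le z^-_j\le3(j/N)^2\qquad(n<j\le K). \tag{S9}
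$$
Uniformity in $j$ follows by checking a finite grid of quantiles and using monotonicity.

Sample the two spectra independently, and condition on their points with $j>n$, assuming (S9). For $0<w<z^-_{n+1}$ and large $N$,
$$
\sum_{j>n}\left[\frac1{z^-_j-w}-\frac1{z^+_j-w}\right]
\ge\sum_{n<j\le K}\left[\frac1{z^-_j}-\frac1{z^+_j}\right]-\frac N{z^+_K-z^-_{n+1}}
\ge N\left[\frac{\epsilon}{18\eta'}-\frac1{\eta^2}\right].
$$
Choose $\eta'$ so small that this exceeds $2CN$, where $C$ is the constant in (A) after rescaling.

The first $n$ points have conditional densities $p^\pm(u)\propto\Delta(u)e^{A^\pm(u)}$ on $0<u_1<\dots<u_n<z^\pm_{n+1}$. Put
$$
b(w)=CN-\sum_{j>n}\frac1{z^-_j-w}.
$$
By (A) and the last estimate, $\partial_iA^-\le b(u_i)\le\partial_iA^+$ whenever $u_i<z^-_{n+1}$, wherever the other coordinates lie.

Take $u$ in the support of $p^-$ and $v$ in the support of $p^+$. Then $u\wedge v$ lies in the first support and $u\vee v$ in the second. Both supports are convex, so integration along straight segments gives
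$$
A^-(u)-A^-(u\wedge v)\le\sum_{i:\,v_i<u_i}\int_{v_i}^{u_i}b(w)\,dw\le A^+(u\vee v)-A^+(v).
$$
Moreover $\Delta$ is log-supermodular on ordered vectors, because $\partial_x\partial_y\ln(y-x)>0$. Thus (S1) holds. The points with $n<j\le K$ are already ordered by (S9), and (S8) follows.

**Proof of (i) and (ii).** Equations (S6) and (S8) give $y_{j+2k}=O_P(k^2/N^2)$ for fixed $j$ and $1\le k=o(N)$. By (B), $y_K$ stays bounded away from zero with probability tending to one. Hence $\alpha=O_P(\sqrt{k/N})\to0$, for both the given and the reference spectrum. For $k=0$, truncation changes nothing.

Decreasing $\eta$ if necessary, we have $(1+\epsilon)^{-1}\le y_n/z_n\le1+\epsilon$ for all $n\le K$, with probability tending to one. Apply (S8) with $\Psi$ equal to the probability, over $\Gamma$, that a truncated eigenvalue exceeds $\tau$. Together with (S7), this gives, uniformly in $\tau$,
$$
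\mathrm{Prob}\big(z^0_{j,k}>(1+\epsilon)^3\tau\big)-o(1)\le\mathrm{Prob}(y_{j,k}>\tau)\le\mathrm{Prob}\big(z^0_{j,k}>(1+\epsilon)^{-3}\tau\big)+o(1).
$$
The same argument applies to any finite intersection of such events, the columns of $\Gamma$ being added in the order in which channels are lost. The $\Xi_{j,k}$ have no atoms. Letting $N\to\infty$ and then $\epsilon\to0$, Section I yields Eq. (3) and statement (ii).

For the mean counts, let $g=\sum_n(z_n+w)^{-1}$ with $w>0$. Integrate by parts along the bounded vector field $z_n/(z_n+w)$. There are no boundary terms, since the field vanishes at zero and the density vanishes at collisions. We obtain
$$
\left\langle\sum_n\frac w{(z_n+w)^2}+\sum_{i<j}\frac w{(z_i+w)(z_j+w)}\right\rangle
=-\left\langle\sum_n\frac{z_n\,\partial_nW}{z_n+w}\right\rangle\le CN^2.
$$
The left side is at least $w\langle g^2\rangle/2$. The number of $z_n\le w$ is at most $2wg$, so its second moment is at most $8CN^2w$. This is bounded for $w=O(N^{-2})$. Filtering only lowers the count, by interlacing. The counts are therefore uniformly integrable, and their means converge.

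## III. The absorbing waveguide and the diffusive wire

For the absorbing waveguide, the variables $z_n=R_n/(1-R_n)$ have density proportional to $\Delta(z)\exp[-2a(N+1)\sum_nz_n]$ [14]. Condition (A) is immediate. The $\sqrt{z_n}$ follow a quarter-circle law of radius $a^{-1/2}$ [20], which gives (B) with $\rho=4\sqrt a/\pi$.

For the wire, write $T_n=\cosh^{-2}x_n$ and $z_n=x_n^2$. The DMPK equation [2] is
$$
\frac{\partial P}{\partial\sigma}=\frac12\sum_n\partial_n\!\left[\mathcal J\,\partial_n\frac P{\mathcal J}\right],\qquad
\mathcal J=\prod_\gamma\sinh\gamma(x),\qquad\sigma=\frac s{N+1},
$$
started from $x=0$. The linear forms $\gamma$ are $x_j\pm x_i$ for $i<j$, with $|\gamma|^2=2$, and $2x_i$, with $|\gamma|^2=4$.

**Condition (A).** We use a Brownian-bridge representation of the heat kernel, in the manner of Elworthy and Truman [22]. Let $\mathcal J_0=\prod_\gamma\gamma(x)$ and $h=(\mathcal J/\mathcal J_0)^{1/2}$. With $\mathcal J_0$ in place of $\mathcal J$, the equation describes the singular values of a Brownian complex symmetric matrix $Z$, with squared norm $\mathrm{Tr}\,Z^\dagger Z$. Adding the drift $\nabla\ln h$ turns it into the DMPK equation. The function $h$ is smooth in $Z$, being analytic and symmetric in the $x_n^2$, and the drift is bounded.

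Girsanov's formula therefore gives
$$
P(x)\propto\mathcal J_0\,h\,e^{-|x|^2/2\sigma+\Phi(x)},\qquad
e^{\Phi}=\langle e^{-I}\rangle,\qquad
I=\int_0^\sigma\mathcal V\!\left(\tfrac{\sigma'}\sigma\,\mathrm{diag}(x)+B_{\sigma'}\right)d\sigma'.
$$
Here $B$ is a matrix Brownian bridge from $0$ to $0$, and $\mathcal V=\nabla_Z^2h/2h$.

The Schrödinger form of the DMPK equation [23] rests on the identity
$$
\frac{\nabla_x^2\mathcal J^{1/2}}{\mathcal J^{1/2}}=\text{const}-\frac14\sum_\gamma\frac{|\gamma|^2}{\sinh^2\gamma}.
$$
Subtracting its flat counterpart gives
$$
\mathcal V=\text{const}+\frac18\sum_\gamma|\gamma|^2\phi(\gamma),\qquad\phi(x)=\frac1{x^2}-\frac1{\sinh^2x}.
$$
The function $\phi$ is smooth, and it and all its derivatives are integrable. Thus $\phi(x)=\int\hat\phi(p)e^{ipx}dp$ with $\hat\phi$ rapidly decreasing. The Hermitian matrix $\hat Z=\begin{pmatrix}0&Z\\Z^\dagger&0\end{pmatrix}$ has eigenvalues $\pm x_n$, so
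$$
\mathcal V=\text{const}+\frac1{16}\int\hat\phi(p)\left[\big|\mathrm{Tr}\,e^{ip\hat Z}\big|^2+3\,\mathrm{Tr}\,e^{2ip\hat Z}\right]dp.
$$

Varying the real part of one diagonal entry of $Z$ moves $\hat Z$ along a matrix of rank two and norm one. By Duhamel's formula, the first two derivatives of $\mathrm{Tr}\,e^{ip\hat Z}$ in this direction are bounded by $2|p|$ and $2p^2$. Since the trace itself is at most $2N$ in modulus, the first two derivatives of $\mathcal V$ are bounded by $C_0N$, with $C_0$ an absolute constant.

It follows that $|\partial_nI|$ and $|\partial_n^2I|$ are at most $C_0s$ on every path. Now $\partial_n^2\Phi$ is the variance of $\partial_nI$ minus the mean of $\partial_n^2I$, both taken with the weight $e^{-I}$. Hence
$$
|\partial_n^2\Phi|\le C_0s+C_0^2s^2.
$$
Also $|\partial_n^2\ln h|\le(N+1)/3$, because $[\ln(\sinh x/x)]''=\phi(x)\in(0,1/3]$.

Both $\Phi$ and $\ln h$ are even in each $x_n$. For $\Phi$ this holds because a sign change of $x_n$ is a unitary congruence of $Z$. Their derivatives with respect to $z_n=x_n^2$ are therefore at most half the bounds just found. Finally $\mathcal J_0\,dx=\Delta(z)\,dz$, so
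$$
W=\ln h+\Phi-\frac{N+1}{2s}\sum_nz_n
$$
satisfies (A) at every fixed $s$.

**Condition (B).** The large-$N$ solution of the DMPK equation is known [2,24]. We recall why it holds in probability. Let $M_p=N^{-1}\sum_n\cosh2px_n$. Itô's formula gives
$$
dM_p=2p\Big[M_p+\sum_{i=1}^{p-1}M_iM_{p-i}\Big]ds+O(M_p/N)\,ds+d\mathcal M_p,
$$
where the martingale $\mathcal M_p$ has quadratic variation $O(M_{2p}/N^2)\,ds$. Since $M_iM_{p-i}\le M_p$, Gronwall's inequality bounds each $\langle M_p\rangle$ uniformly in $N$. Induction on $p$ then gives convergence in probability to the solution of the triangular system without error terms.

The generating function $F=1+2\sum_{p\ge1}M_pe^{-2p\zeta}$ of that solution obeys $\partial_sF+F\partial_\zeta F=0$, with $F=\coth\zeta$ at $s=0$. Therefore
$$
F=\coth(\zeta-sF). \tag{S10}
$$
This solution is analytic near $e^{-2\zeta}=0$, so the moments determine a compactly supported limit law $\mu$ for the points $\pm x_n$. It satisfies $F(\zeta)=\int\coth(\zeta-x)\,\mu(dx)$.

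On the imaginary axis, $F(i\vartheta)=-i\kappa(\vartheta)$, with $\kappa(\pi/2)=0$ and $\kappa>0$ for $0<\vartheta<\pi/2$. By continuity, (S10) reads $\vartheta+s\kappa=\operatorname{arccot}\kappa$. As $\vartheta\to0$, $\kappa$ tends to the root specified in the main text.

At that point the $F$-derivative of $F-\coth(\zeta-sF)$ is $1+s/\sin^2(s\kappa)\ne0$. By the implicit function theorem, $F$ continues analytically through $\zeta=0$. Thus $\mu$ has a continuous density near zero, with value $\kappa/\pi$. This proves (B) with $\rho=2\kappa/\pi$. The relation $\kappa(1+s)=\pi/2+\kappa-\arctan\kappa$ gives $G_*/G=1+O(s^{-3})$.

## IV. Distribution and density of the edge eigenvalues

The event $\Xi_{1,k}>\xi$ is the event $\lambda_1\le k$ under $\Pi_\xi$. As in [13], Cauchy's determinant gives
$$
e^\xi\,\Pi_\xi(\lambda)=\det\left[\frac{(2\xi)^x}{(x+y)\,x!\,(x-1)!}\right]_{x,y\in\lambda}.
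$$
Summing these principal minors over all subsets of $\{1,\dots,k\}$ proves Eq. (4). Integrating over $\xi$ gives
$$
\langle\Xi_{1,k}\rangle=\sum_{\lambda_1\le k}|\lambda|!\,2^{|\lambda|-\#\lambda}f_\lambda^2,
$$
from which the table follows. The small-$\xi$ tail is the weight of the single row $\lambda=(k+1)$. The Tracy–Widom limit in the main text is (S5), inverted at $\lambda_1=k$.

The number of $\Xi_{j,k}\le\xi$ equals the number of parts of $\lambda$ larger than $k$. Set $q=\sqrt{8\xi}$. By Matsumoto's correlation formula [12], the probability $\varrho(n)$ that $n$ is a part equals $(-1)^n$ times the coefficient of $u^nv^{-n}$ in
$$
\frac12\,e^{q(u-1/u+v-1/v)/2}\,\frac{u-v}{u+v},
$$
expanded for $|v|<|u|$. This gives
$$
\varrho(n)=\tfrac12J_n(q)^2+\sum_{l>n}J_l(q)^2.
$$
The recurrences $2J_l'=J_{l-1}-J_{l+1}$ and $J_{n-1}+J_{n+1}=2nJ_n/q$ then yield
$$
\frac{d\varrho(n)}{dq}=\tfrac12(J_{n-1}J_n+J_nJ_{n+1}).
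$$
They also show that $d_k=(q/2)(J_k^2-J_{k-1}J_{k+1})$ satisfies $d_k-d_{k+1}=J_kJ_{k+1}$. Summing over $n>k$ gives $n_k=(d_k+d_{k+1})/2$, which is Eq. (5). Since $d_k$ is the hard-edge density of the unitary class with index $k$ [20], the reciprocal density is the average of two neighboring unitary ones.

Finally, we put the FRM prediction in the same variables. With $\delta_i=k_i/N$, the equation of [4] relates the filtered resolvent $\tilde g$ to the unfiltered resolvent $g$ through
$$
T=\omega\Big(1-\frac{\delta_1}{\omega g(\omega)}\Big)\Big(1-\frac{\delta_2}{\omega g(\omega)}\Big),\qquad
m_1T\tilde g(T)+\delta_1=\omega g(\omega).
$$
Near the edge, $g(\omega)\simeq\pi\rho/(2\sqrt{\omega-1})$. Setting $\omega=1+(w/\pi G_*)^2$ reduces the first equation to $w^2-2kw+q^2=0$ at leading order. Its roots become complex at $q=k$, which is $\xi=k^2/8$, and the second equation gives the density $\pi^{-1}\sqrt{1-k^2/q^2}$. Debye's asymptotics of the Bessel functions give the same limit for Eq. (5) when $k\to\infty$ at fixed $q/k>1$.
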